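# A Direct Proof of the Isomorphism between the Elliptic Quantum Groups $U_{q,p}(\widehat{\mathfrak{gl}}_N)$ and $E_{q,p}(\widehat{\mathfrak{gl}}_N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Konno's theorem that the Drinfeld and FRST realizations of the face type elliptic quantum group of $\widehat{\mathfrak{gl}}_N$ are isomorphic. The current relations are read off from one block factorization of a product of two $L$-operators. Injectivity follows from the classical limit $q\to1$, which is flat by Galois descent for the symmetric group. We use neither representations nor the Ding–Frenkel theorem.

## 1. Introduction

Elliptic quantum groups of face type are attached to elliptic solutions of the dynamical Yang–Baxter equation. In type $A$ they have two standard presentations. The FRST presentation, going back to Felder [F], is generated by the entries of an $L$-operator. The Drinfeld presentation [JKOS] is generated by currents.

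For the quantum affine algebra, Ding and Frenkel [DF] related the two presentations by the Gauss decomposition. Elliptic $L$-operators were built from currents in [EF, JKOS] for rank one and studied in [KK] for higher rank. Konno [K] defined both algebras over formal power series in $p$ and stated that the Gauss decomposition gives an isomorphism $\Phi:U_{q,p}(\widehat{\mathfrak{gl}}_N)\to E_{q,p}(\widehat{\mathfrak{gl}}_N)$.

The argument of [K] derives the current relations component by component. For injectivity it uses an evaluation homomorphism, highest weight representations and [DF]. It leaves two points open. The Serre relations are not verified. Also, representations of $E_{q,p}$ are defined by letting $\Phi(a)$ act as $a$, which presupposes that $\operatorname{Ker}\Phi$ acts by zero.

Our purpose is a shorter proof that also settles these points. It has three steps.

1. One matrix factorization gives all quadratic current relations and a recursion for the remaining Gauss components.
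2. The Yang–Baxter equation defines an action of $S_n$. Counting its invariants shows that the $RLL$ algebra is a flat deformation of a polynomial ring.
3. Ordered monomials in the currents are therefore independent. The Serre relations and the theorem follow.

Apart from standard properties of the $R$-matrix, we quote only a basis theorem and the shuffle embedding for the positive half of the ordinary quantum loop algebra [T].

Several ideas are borrowed. Block Gauss decompositions, and the method of mapping a spanning set to an independent set, appear in [BK] for Yangians. Flatness of $RTT$ algebras over $\mathbb C[[\hbar]]$ is a theme of [EK], and specialization at $q=1$ is used in the trigonometric super case in [XLZ]. Solving exchange equations from an extreme component is familiar from the $q$-KZ equation [DZ]. The localization we use is that of [Ka], and the link between Serre relations and torsion underlies [E]. The rank one identities of Section 4 are those of [JKOS, KK, K].

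Sections 2 and 3 fix the $R$-matrix and the two algebras. Section 4 treats the Gauss components, and Section 5 the classical limit. Section 6 proves the isomorphism.

## 2. The $R$-matrix

Let $N\ge2$, let $\alpha_j=\epsilon_j-\epsilon_{j+1}$ be the simple roots, and let $(a_{ij})$ be the Cartan matrix of $\mathfrak{sl}_N$. For a dynamical variable $s=P$ or $P+h$, write $s_{j,l}$ for its component along $\epsilon_j-\epsilon_l$, and put $s_j=s_{j,j+1}$. The shift $s\mapsto s+\epsilon_i$ adds $\delta_{ij}-\delta_{il}$ to $s_{j,l}$.

Let $\mathbb F$ be the field of meromorphic functions of $P$, $P+h$ and $c$. As in [K], $q$ is generic: it may be an indeterminate or a transcendental number. Thus $\mathbb F$ contains the purely transcendental field
$$\mathbb F_0=\mathbb Q\big(q,\ q^{c/2},\ q^{2P_j},\ q^{2(P+h)_j}\ (1\le j<N)\big).$$
Let $p$ be an indeterminate and $p^*=pq^{-2c}$. A star on a function means that $p$ is replaced by $p^*$. Put $[2]=q+q^{-1}$ and
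$$\theta(z)=(z;p)_\infty(p/z;p)_\infty(p;p)_\infty,\qquad \theta(pz)=\theta(1/z)=-z^{-1}\theta(z),$$
$$b(z)=\frac{q\,\theta(z)}{\theta(q^2z)},\qquad \gamma(z,s)=\frac{\theta(q^2)\theta(q^{2s}z)}{\theta(q^{2s})\theta(q^2z)}.$$

Let $V$ have basis $v_1,\dots,v_N$. The matrix $R(z,s)$ on $V\otimes V$ has the following nonzero entries, where lower indices label rows, $i\ne k$ and $j<l$:
$$R_{ii}^{ii}=1,\quad R_{ik}^{ki}=\gamma(z,s_{i,k}),\quad R_{lj}^{lj}=b(z),\quad R_{jl}^{jl}=b(z)\frac{\theta(q^{2s_{j,l}+2})\theta(q^{2s_{j,l}-2})}{\theta(q^{2s_{j,l}})^2}.$$
The matrix $R^+$ of [K] is $\rho^+R$ for a scalar $\rho^+$. Only the ratio $\rho=\rho^{+*}/\rho^+$ matters:
$$\log\rho(z)=\sum_{m\ge1}\frac{(1-q^{2m})(1-q^{2(N-1)m})}{m(1-q^{2Nm})}\Big(\frac{p^{*m}}{1-p^{*m}}-\frac{p^m}{1-p^m}\Big)(z^m-z^{-m}).$$

Let $\mathsf P$ be the flip. On tensors beginning with $v_{i_1}\otimes\dots\otimes v_{i_{a-1}}$, let $\check R_a(z,s)$ act by $\mathsf PR(z,s+\epsilon_{i_1}+\dots+\epsilon_{i_{a-1}})$ in positions $a,a+1$.

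**Proposition 2.1** [JMO, F]. *We have $\check R_a(1/z)\check R_a(z)=1$ and*
$$\check R_a(x)\check R_{a+1}(xy)\check R_a(y)=\check R_{a+1}(y)\check R_a(xy)\check R_{a+1}(x).$$

We also use Kronecker's expansion
$$\frac{\gamma(z,-s)}{b(z)}=\lambda\sum_{n\in\mathbb Z}\frac{z^n}{1-q^{-2s}p^n},\qquad \lambda=\frac{\theta(q^2)}{q\,(p;p)_\infty^3}.\tag{2.1}$$

## 3. The Elliptic Quantum Algebras $U_{q,p}(\widehat{\mathfrak{gl}}_N)$ and $E_{q,p}(\widehat{\mathfrak{gl}}_N)$

An *algebra* is a $p$-adically complete and separated ring $\mathcal A$ over $\mathbb F[[p]]$ without $p$-torsion, in which $p,q,q^{c/2}$ are central. Presentations refer to the universal object in this class. An element $x$ has *bidegree* $(\alpha,\beta)$ if
$$g(P+h,P)\,x=x\,g(P+h-\alpha,P-\beta)\qquad(g\in\mathbb F).$$

We write $X[n]$ for the coefficient of $z^n$ in $X(z)$. Put $\bar z=p/z$, and let $\mathcal A\langle z\rangle$ be the ring of power series in $z,\bar z$ with $z\bar z=p$. The coefficients of $z^n$ $(n\ge0)$ and $\bar z^n$ $(n>0)$ are the *modes*, of *order* $n$. A series with invertible constant term is invertible. The same notation is used in several variables.

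When $z_1,z_2$ occur together, $z$ means $z_1/z_2$. Quotients of theta functions are then expanded in $\varprojlim(\mathcal A/p^r)((z_2))((z_1))$.

### 3.1. $U_{q,p}(\widehat{\mathfrak{gl}}_N)$

**Definition 3.1.** The algebra $\mathcal U=U_{q,p}(\widehat{\mathfrak{gl}}_N)$ is generated by the coefficients of $e_j(z),f_j(z)$ $(1\le j<N)$, the modes of $k_l(z)\in\mathcal U\langle z\rangle$ $(1\le l\le N)$, the inverses $k_l[0]^{-1}$, and $\hat d$. The currents $e_j,f_j,k_l$ have bidegrees $(0,\alpha_j)$, $(\alpha_j,0)$, $(\epsilon_l,\epsilon_l)$. The element $\hat d$ commutes with $\mathbb F$, and $\operatorname{ad}\hat d=-z\partial_z$ on currents. The other relations are (3.1)–(3.5):
$$k_l(z_1)k_l(z_2)=\rho(z)k_l(z_2)k_l(z_1),\qquad k_l(z_1)k_j(z_2)=\rho(z)\frac{b^*(z)}{b(z)}k_j(z_2)k_l(z_1)\quad(j<l),\tag{3.1}$$
$$k_l(z)e_j(t)k_l(z)^{-1}=g^*_{lj}(q^{j-c}z/t)e_j(t),\qquad k_l(z)^{-1}f_j(t)k_l(z)=g_{lj}(q^jz/t)f_j(t),\tag{3.2}$$
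$$[e_i(t_1),f_j(t_2)]=\frac{\delta_{ij}\kappa}{q-q^{-1}}\Big(\delta(q^{-c}t_1/t_2)\,q^{2h_j}\psi_j(pq^{-j}t_2)-\delta(q^ct_1/t_2)\,\psi_j(q^{-j}t_2)\Big).\tag{3.3}$$
Here $g_{j+1,j}(x)=b(x)$, $g_{jj}(x)=b(1/x)$ and $g_{lj}=1$ otherwise, all expanded in $z,\bar z$. Further,
$$\psi_j=k_jk_{j+1}^{-1},\qquad\delta(z)=\sum_{n\in\mathbb Z}z^n,\qquad\kappa=\frac{(p;p)_\infty(p^*q^2;p^*)_\infty}{(p^*;p^*)_\infty(pq^2;p)_\infty}.$$
Define twisted products by
$$e_{i_1\dots i_n}(t_1,\dots,t_n)=\prod_{r<s}\frac{(p^*q^{a_{i_ri_s}}t_s/t_r;p^*)_\infty}{(p^*q^{-a_{i_ri_s}}t_s/t_r;p^*)_\infty}\;e_{i_1}(t_1)\cdots e_{i_n}(t_n).$$
We impose
$$(t_1-q^{a_{ij}}t_2)e_{ij}(t_1,t_2)=(q^{a_{ij}}t_1-t_2)e_{ji}(t_2,t_1),\qquad [e_i(t_1),e_j(t_2)]=0\ \text{ if }a_{ij}=0,\tag{3.4}$$
and, for $|i-j|=1$,
$$S_{ij}:=e_{iij}(t_1,t_2,w)-[2]e_{iji}(t_1,w,t_2)+e_{jii}(w,t_1,t_2)+(t_1\leftrightarrow t_2)=0.\tag{3.5}$$
The $f_j$ satisfy (3.4) and (3.5) with $(q,p^*)$ replaced by $(q^{-1},p)$.

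Multiplying by a unit turns the first relation of (3.4) into
$$t_1\theta^*(q^{a_{ij}}t_2/t_1)e_i(t_1)e_j(t_2)=-t_2\theta^*(q^{a_{ij}}t_1/t_2)e_j(t_2)e_i(t_1).\tag{3.4$'$}$$

The *half currents* of [K] are
$$e^+_{j+1,j}(z)=C_e\sum_{n\in\mathbb Z}e_j[n]\frac{(q^{j-c}z)^n}{1-q^{2-2P_j}p^{*n}},\qquad f^+_{j,j+1}(z)=C_f\sum_{n\in\mathbb Z}f_j[n]\frac{(q^jz)^n}{1-q^{2(P+h)_j-2}p^n},$$
where
$$C_e=(q^{-1}-q)\frac{(p^*q^{-2};p^*)_\infty}{(p^*;p^*)_\infty},\qquad C_f=(q^{-1}-q)\frac{(pq^2;p)_\infty}{(p;p)_\infty}.$$

### 3.2. $E_{q,p}(\widehat{\mathfrak{gl}}_N)$

**Definition 3.2.** The algebra $\mathcal E=E_{q,p}(\widehat{\mathfrak{gl}}_N)$ is generated by $\hat d$, acting as above, and the modes of $L_{ij}(z)\in\mathcal E\langle z\rangle$, of bidegree $(\epsilon_i,\epsilon_j)$. The relation is
$$R(z,P+h)L_1L_2=\rho(z)\,L_2L_1R^*(z,P).\tag{3.6}$$
A subscript $a$ indicates both the tensor factor and the variable $z_a$. We successively invert the constant terms of the Gauss pivots. Then
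$$L(z)=F(z)K(z)E(z),$$
with $F$ upper unitriangular, $K=\operatorname{diag}(K_l)$ invertible and $E$ lower unitriangular.

*Remark.* These are the algebras of [K], with three points made explicit.

- Powers of $p$ may be cancelled. This is used in [K] to pass from $L^+$ to $L^-$. Without it, (3.6) would impose nothing modulo $p$ on the coefficients of $\bar z^n$.
- The invertibility of $k_l$ and $K_l$, used throughout [K], belongs to the definitions. It cannot follow from the homogeneous relation (3.6).
- The arguments in (3.3) are those of [K, Proposition 3.3]. Definition 3.1 there misprints the shift $q^{-j}$ as $q^{-c/2}$.

All relations are defined over $\mathbb F_0[[p]]$, and they are homogeneous for the bidegree and for the degree in $z$. Suppose we have an isomorphism over $\mathbb F_0$, without $\hat d$, that preserves these gradings. Its inverse also preserves them. The same two substitutions of generators then define mutually inverse maps over $\mathbb F$, with $\hat d$. **So from now on we take $\mathbb F=\mathbb F_0$ and omit $\hat d$.** We write $\bar{\mathcal U}=\mathcal U/p\mathcal U$ and $\bar{\mathcal E}=\mathcal E/p\mathcal E$.

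## 4. The Gauss Components and the Elliptic Currents

For $j<l$, the elements $E_{lj}$, $F_{jl}$, $K_l$ have bidegrees $(0,\epsilon_j-\epsilon_l)$, $(\epsilon_j-\epsilon_l,0)$, $(\epsilon_l,\epsilon_l)$. Define total currents
$$\mathbf e_{lj}(z)=E_{lj}(z)-E_{lj}(p^*z)q^{2-2P_{j,l}},\qquad \mathbf f_{jl}(z)=F_{jl}(z)-F_{jl}(pz)q^{2(P+h)_{j,l}-2}.$$
Modulo $p$, their coefficients are the modes of $E_{lj},F_{jl}$ multiplied by elements of $\mathbb F$ that are finite and nonzero at $q=1$.

Write $E_m=E_{m+1,m}$ and $F_m=F_{m,m+1}$, and likewise $\mathbf e_m,\mathbf f_m$. Define currents in $\mathcal E$ by
$$C_e\,e_j(q^{j-c}z)=\mathbf e_j(z),\qquad C_f\,f_j(q^jz)=\mathbf f_j(z),\qquad k_l(z)=K_l(z).\tag{4.1}$$
Equivalently, their half currents are $E_j$ and $F_j$.

Since $R(z,-s)$ is the transpose of $R(z,s)$, there is an anti-automorphism $\iota$ of $\mathcal E$ with
$$L_{ij}(z)\leftrightarrow L_{ji}(z),\qquad P\leftrightarrow-(P+h),\qquad p\leftrightarrow p^*,\qquad c\mapsto-c.$$
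It fixes $K_l$ and interchanges $\mathbf e_{lj}$ and $\mathbf f_{jl}$. It sends twisted products of $e$'s to reversed twisted products of $f$'s, up to a common rescaling of the variables and a symmetric invertible factor. So the relations (3.2), (3.4), (3.5) for $f$ follow from those for $e$.

### 4.1. Subalgebras

Split $V=V'\oplus V''$, with $V'$ spanned by $v_1,\dots,v_m$. Write
$$L=(1+Y)\Lambda(1+X),\qquad \Lambda=L'\oplus L'',$$
where $X$ maps $V'$ to $V''$ and $Y$ maps $V''$ to $V'$. The Gauss factors of $L',L''$ are the diagonal blocks of $F,K,E$. Put
$$\mathsf K_{12}=\Lambda_1(1+[X_1,Y_2])\Lambda_2,\qquad \mathsf X_{12}=(1+\Lambda_2^{-1}X_1\Lambda_2)(1+X_2).$$

**Lemma 4.1.** *With $R=R(z,P+h)$ and $R^*=R^*(z,P)$,*
$$R\,\mathsf K_{12}=\rho\,\mathsf K_{21}R^*,\qquad R^*\mathsf X_{12}=\mathsf X_{21}R^*.\tag{4.2}$$

*Proof.* We have $(1+X_1)(1+Y_2)=(1+Y_2)(1+[X_1,Y_2])(1+X_1)$. Hence
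$$L_1L_2=(1+Y_1)(1+\Lambda_1Y_2\Lambda_1^{-1})\cdot\mathsf K_{12}\cdot\mathsf X_{12}.$$
Grade $V\otimes V$ by the number of factors $V''$. The three factors above are block upper unitriangular, block diagonal and block lower unitriangular. The matrices $R,R^*$ are block diagonal. Apply uniqueness of the block Gauss decomposition to (3.6). ∎

**Corollary 4.2.**

1. *For any interval of indices, the product of the corresponding diagonal blocks of $F,K,E$ satisfies (3.6), with the same $\rho$.*
2. *The relations (3.1) hold. A Gauss component of $L'$ commutes with one of $L''$ unless both are diagonal.*

*Proof.* On $V'\otimes V'$ and $V''\otimes V''$, the first equation of (4.2) is (3.6) for $L'$ and $L''$. Applying this twice gives (1). An interval of one index gives the first relation of (3.1).

The diagonal block on $V''\otimes V'$ reads $b\,L''_1L'_2=\rho\,b^*L'_2L''_1$. So entries of $L'$ and $L''$ commute up to one central scalar. The rational formulas for Gauss components are homogeneous in the entries, of degree one for $K$ and degree zero for $E,F$. This gives (2). ∎

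### 4.2. Relations among the currents

**Proposition 4.3.** *The currents (4.1) satisfy (3.1)–(3.4). For $j<m$ we have in $\bar{\mathcal E}$*
$$q\,\mathbf e_m[n]E_{mj}[0]-E_{mj}[0]\,\mathbf e_m[n]=(q-q^{-1})\,\mathbf e_{m+1,j}[n]\,(1-q^{-2P_{j,m}})^{-1}.\tag{4.3}$$
*In particular $\bar{\mathcal E}$ is generated over $\mathbb F$ by the currents (4.1) and the $k_l[0]^{-1}$.*

*Proof.* Corollary 4.2 gives (3.1) and the relations between currents with disjoint index sets. It also lets us choose the rank in each of the following steps.

*Step 1: the relation (3.3) for $i=j$.* Take $N=2$. Row $(2,1)$, column $(1,2)$ of the first equation in (4.2), together with (3.1), gives
$$[E_1(z_1),F_1(z_2)]=\psi_1(z_2)\frac{\gamma^*(z,1-P_1)}{b^*(z)}-K_2(z_1)^{-1}K_1(z_1)\frac{\gamma(z,1-(P+h)_1)}{b(z)}.$$
At $z_1=z_2$, (3.1) gives $\lambda K_2^{-1}K_1=\lambda^*\psi_1$. Put $u=q^{2-2P_1}$ and $u'=q^{2-2(P+h)_1}$. By (2.1),
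$$[E_1[r],F_1[s]]=\lambda^*\psi_1[r+s]\Big(\frac1{1-up^{*r}}-\frac1{1-u'p^{-s}}\Big).$$
Multiply on the right by $(1-up^{*r})(1-u'^{-1}p^s)$. Since $u$ commutes with $F_1$ and $u'$ with $E_1$, we get
$$[\mathbf e_1[r],\mathbf f_1[s]]=\lambda^*\psi_1[r+s]\,(1-q^{2h_1}p^{*r}p^s).$$
This is (3.3), because $\lambda^*/(C_eC_f)=\kappa/(q^{-1}-q)$.

*Step 2: half current identities.* Take $N=m+1$, so that $X$ is the row $(E_{Nj})$. Put $\xi=E_m(z_1)$ and $\Gamma=L'(z_2)^{-1}\xi L'(z_2)$. Consider the second equation in (4.2), in rows $(N,a)$ and columns $(m,j)$ with $a,j\le m$. It says that $\Gamma_{aj}=\delta_{aj}\xi$ for $a<m$, and
$$b^*\Gamma_{mj}=E_{Nj}(z_1)R^{*\,mj}_{\ jm}-\gamma^*(z,-P_m)E_{Nj}(z_2).$$

The last column of $\xi L'=L'\Gamma$ gives $\Gamma_{mm}=K_m^{-1}\xi K_m$ and $[\xi,F_{am}(z_2)]=0$. Thus $[e_m,f_{m-1}]=0$, and $\iota$ gives $[e_{m-1},f_m]=0$. This completes (3.3). The last row gives $\Gamma_{mm}E_{mj}-E_{mj}\xi=\Gamma_{mj}$ for $j<m$.

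Put $\tilde\gamma(z,s)=\theta^*(q^2z)\gamma^*(z,s)$ and $G=E_mE_{mj}-E_{m+1,j}$. Clearing denominators, we obtain
$$q\theta^*(z)K_m(z_2)^{-1}E_m(z_1)K_m(z_2)=\theta^*(q^2z)E_m(z_1)-\tilde\gamma(z,-P_m)E_m(z_2),\tag{a}$$
$$\theta^*(q^2z)E_m(z_1)E_{mj}(z_2)-q\theta^*(z)E_{mj}(z_2)E_m(z_1)=E_{m+1,j}(z_1)\tilde\gamma(z,P_{j,m})+\tilde\gamma(z,-P_m)G(z_2).\tag{b}$$

Now take rank one. Row $(2,2)$, column $(2,1)$ of the same equation gives
$$q\theta^*(z)K_{m+1}(z_1)^{-1}E_m(z_2)K_{m+1}(z_1)=\theta^*(q^2z)E_m(z_2)-E_m(z_1)\tilde\gamma(z,P_m).\tag{c}$$
Row $(2,2)$, column $(1,1)$ says that $K_{m+1}(z_1)^{-1}E_m(z_2)K_{m+1}(z_1)E_m(z_1)$ is symmetric in $z_1,z_2$. With (c) and $\theta^*(z)=-z\theta^*(1/z)$, this becomes
$$\begin{aligned}&z\theta^*(q^2/z)E_m(z_1)E_m(z_2)+\theta^*(q^2z)E_m(z_2)E_m(z_1)\\&\qquad=zE_m(z_2)^2\tilde\gamma(1/z,P_m-2)+E_m(z_1)^2\tilde\gamma(z,P_m-2).\end{aligned}\tag{d}$$

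*Step 3: passage to total currents.* The scalar factors in (a)–(d) are theta functions, so we may substitute $p^*z_a$ for $z_a$, working in $\mathcal E[1/p]$. We make this substitution, multiply by the factor in the table, and subtract the result from the original identity. When two factors are listed, we treat $z_1$ first.

| Identity | Factor for $z_1\to p^*z_1$ | Factor for $z_2\to p^*z_2$ |
|---|---|---|
| (a) | $-zq^{-2P_m}$ on the left | none |
| (b) | $-zq^{-2P_m}$ on the left | $-p^*z^{-1}q^{-2P_{j,m}}$ on the right |
| (c) | none | $-p^*z^{-1}q^{-2P_m}$ on the right |
| (d) | $-zq^{4-2P_m}$ on the right | $-p^*z^{-1}q^{4-2P_m}$ on the right |

By $\theta^*(p^*z)=-z^{-1}\theta^*(z)$ and the bidegrees, each term linear in a half current at $z_a$ becomes the same term with the total current. The term with no half current at $z_a$ cancels. In (d), the last term becomes a series in $z_1$ times $\tilde\gamma(z,P_m-2)$, and cancels at the second stage.

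Identities (a) and (c) thus give (3.2) for $l=m,m+1$. Identity (d) gives (3.4′) for $i=j$. The first stage of (b) gives
$$\theta^*(q^2z)\mathbf e_m(z_1)E_{mj}(z_2)-q\theta^*(z)E_{mj}(z_2)\mathbf e_m(z_1)=\mathbf e_{m+1,j}(z_1)\tilde\gamma(z,P_{j,m}).$$
Its coefficient of $z_2^{-1}$ modulo $p$ is (4.3). The second stage gives
$$\theta^*(q^2z)\mathbf e_m(z_1)\mathbf e_{mj}(z_2)=q\theta^*(z)\mathbf e_{mj}(z_2)\mathbf e_m(z_1),$$
which for $j=m-1$ is (3.4′) for adjacent indices.

Finally, (4.3) and its image under $\iota$ express all Gauss modes through the currents (4.1), by induction on $m-j$. ∎

## 5. The Classical Limit

Let $\mathbb K=\mathbb Q(q^{c/2},q^{2P_j},q^{2(P+h)_j})$, with the generators regarded as independent variables. Put $\mathbb O=\mathbb K[[\hbar]]$ and $q=e^\hbar$, so that $\mathbb F\subset\mathbb O[\hbar^{-1}]$. The shifts act on $\mathbb O$, trivially modulo $\hbar$.

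Let $\mathfrak m=(\hbar,p)$ and $A_n=\mathbb O[[p]]\langle z_1,\dots,z_n\rangle$, which is a domain. Put $\hat R=(1-q^2z)R$. Since $pz=z_1\bar z_2$ and $p/z=\bar z_1z_2$, the formulas of Section 2 show the following, for both $\hat R$ and $\hat R^*$:

- The entries of $\hat R$ lie in $A_2+zA_2$, and $\hat R_{ij}^{ij}\in(1-z)A_2^\times$ for $i\ne j$.
- $\hat R=(1-q^2)\mathsf P$ at $z=1$, and $\hat R\equiv(1-z)\,\mathrm{id}$ modulo $\hbar$.
- $\rho\in1+\hbar A_2$, $\rho(1)=1$ and $\rho(z)\rho(1/z)=1$.

**Lemma 5.1.** *Let $G,G'$ be power series in the $z_a,\bar z_a$. If $G+zG'$ vanishes at $z_1=z_2$, then $(G+zG')/(1-z)$ is again such a series.*

*Proof.* Write $G+zG'=(G+G')-(1-z)G'$. The series $G+G'$ is a combination of $z_2-z_1=(1-z)z_2$ and $\bar z_1-\bar z_2=(1-z)\bar z_1$. ∎

### 5.1. Flatness

Let $T$ be the $\mathfrak m$-adic completion of the free left $\mathbb O[[p]]$-module on words in the modes of the $L_{ij}$. It is a ring, with scalars moved according to the bidegrees. By Lemma 5.1, the entries of
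$$(1-z)^{-1}\big(\hat RL_1L_2-\rho L_2L_1\hat R^*\big)$$
lie in $T\langle z_1,z_2\rangle$. Let $B$ be the quotient of $T$ by the closed ideal generated by their modes.

Modulo $\hbar$ this matrix is $L_1L_2-L_2L_1$. Hence $B/\mathfrak mB$ is the polynomial ring over $\mathbb K$ in the modes. Order the modes lexicographically, first by $(i,j)$ and then by the power of $z$.

**Proposition 5.2.** *The ordered monomials form a topological basis of $B$ over $\mathbb O[[p]]$.*

*Proof.* They span, since they span modulo $\mathfrak m$. To prove independence we construct dual functionals.

A linear functional on words of length $n$ is the same as a matrix $\omega=(\omega_{IJ})$ over $A_n$, indexed by $I,J\in\{1,\dots,N\}^n$. Here $\omega_{IJ}$ is its value on $L_{i_1j_1}(z_1)\cdots L_{i_nj_n}(z_n)$. Let $s_a$ interchange $z_a$ and $z_{a+1}$, and put $z=z_a/z_{a+1}$. Moving scalars to the left produces exactly the shifts in $\check R_a$. So the functional descends to $B$ if
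$$\check R_a(z,P+h)\,\omega=\rho(z)\,(s_a\omega)\,\check R^*_a(z,P)\qquad(1\le a<n).\tag{5.1}$$

We first solve (5.1) over the fraction field $\mathcal K$ of $A_n$. By Proposition 2.1, the maps $\omega\mapsto\rho\,\check R_a^{-1}(s_a\omega)\check R_a^*$ define a semilinear action of $S_n$. The solutions of (5.1) are its invariants. By Galois descent, they form a space of dimension $N^{2n}$ over $\mathcal K^{S_n}$.

Call $(I,J)$ *sorted* if the pairs $(i_a,j_a)$ increase weakly in lexicographic order. We claim that a solution is determined by its sorted entries, and has all entries in $A_n$ if the sorted ones lie there. Multiply (5.1) by $1-q^2z$. There are two cases.

- If $i_a>i_{a+1}$, one component expresses $(1-z)\cdot\text{unit}\cdot\omega_{IJ}$ through the row $s_aI$.
- If $i_a=i_{a+1}$ and $j_a>j_{a+1}$, one component expresses $(1-z)\cdot\text{unit}\cdot s_a\omega_{IJ}$ through $\omega_{I,s_aJ}$.

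In both cases, if the input lies in $A_n$, the expression lies in $A_n+zA_n$. It vanishes at $z=1$, because $\hat R=\hat R^*=(1-q^2)\mathsf P$ and $\rho=1$ there. The claim follows from Lemma 5.1, by induction on the number of inversions of $I$ and then of $J$.

For sorted $(I,J)$, let $S_{IJ}\subset S_n$ be the stabilizer. Equation (5.1) gives $\omega_{IJ}=\rho(z)s_a\omega_{IJ}$ for $s_a\in S_{IJ}$. Hence
$$\omega_{IJ}\in\varrho_{IJ}\,\mathcal K^{S_{IJ}},\qquad\varrho_{IJ}=\prod_{a<a',\ (i_a,j_a)=(i_{a'},j_{a'})}\rho(z_a/z_{a'})^{1/2}\in1+\hbar A_n.$$
The sum of the dimensions of these spaces over $\mathcal K^{S_n}$ is $\sum[S_n:S_{IJ}]=N^{2n}$. The injective map taking a solution to its sorted entries is therefore bijective.

Choose one sorted entry to be $\varrho_{IJ}$ times the $S_{IJ}$-orbit sum of a monomial, and let the others be zero. By the claim, this defines a functional on $B$. Modulo $\hbar$, it is $1$ on a prescribed ordered monomial and $0$ on all others. Applying these functionals to a linear relation with coefficients in $\mathfrak m^r$ shows that the coefficients lie in $\mathfrak m^{r+1}$. So every relation is trivial. ∎

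**Corollary 5.3.** *There is an $\hbar$-torsion-free ring $D$ containing $\mathbb O$, and an $\mathbb F$-linear ring homomorphism $\bar{\mathcal E}\to D[\hbar^{-1}]$, with the following properties. The quotient $D/\hbar D$ is a commutative field. The modes of $E,F,K$ and the $K_l[0]^{-1}$ map into $D$. The residues of these modes are algebraically independent over $\mathbb K$.*

*Proof.* Let $\bar B=B/\mathfrak mB$, and let $\Sigma\subset B$ consist of the elements that are nonzero in $\bar B$. Since $\bar B$ is commutative, every inner derivation of $B/\mathfrak m^rB$ is nilpotent. So $\Sigma$ is an Ore set there. Put
$$\tilde B=\varprojlim\Sigma^{-1}(B/\mathfrak m^rB).$$
Proposition 5.2 gives $\operatorname{gr}_{\mathfrak m}B=\bar B[\hbar,p]$. Localization is exact, so $\operatorname{gr}_{\mathfrak m}\tilde B=\operatorname{Frac}(\bar B)[\hbar,p]$. Thus $\tilde B$ has no $p$-torsion, $D=\tilde B/p\tilde B$ has no $\hbar$-torsion, and $D/\hbar D=\operatorname{Frac}\bar B$.

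The constant terms of the pivots reduce to ratios of minors of a generic matrix, so they are units in $\tilde B$. Hence $\mathcal E$ maps to the $p$-adic completion of $\tilde B[\hbar^{-1}]$. Reduce this map modulo $p$.

In $\operatorname{Frac}\bar B$, the Gauss modes of order at most $M$ generate the same field as the modes of $L$ of order at most $M$. Both sets have $N^2(2M+1)$ elements, so the Gauss modes are independent. ∎

### 5.2. Independence of ordered monomials

Let $U^+$ be the $\mathbb Q(q)$-algebra generated by symbols $e_j[n]$ subject to (3.4) and (3.5) at $p^*=0$. Define root vectors by
$$r_{j+1,j}[n]=e_j[n],\qquad r_{m+1,j}[n]=\frac{r_{mj}[0]\,e_m[n]-q\,e_m[n]\,r_{mj}[0]}{q-q^{-1}}.$$

**Theorem 5.4** [T, §2.2 and §3.1].

1. *For a suitable total order, the ordered monomials in the $r_{lj}[n]$ form a basis of $U^+$.*
2. *The following map embeds each weight space of $U^+$ in a field of rational functions. Here $x_a$ has colour $i_a$, and we symmetrize over variables of equal colour:*
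$$e_{i_1}[n_1]\cdots e_{i_k}[n_k]\longmapsto\operatorname{Sym}\prod_ax_a^{-n_a}\prod_{a<a'}\frac{x_a-q^{-a_{i_ai_{a'}}}x_{a'}}{x_a-x_{a'}}.$$

The same holds for the opposite algebra $U^-$, generated by the $f_j[n]$. A *standard monomial* is a product of three factors: an ordered monomial in the root vectors of $U^-$, an ordered monomial in the modes of the $k_l$ (allowing negative powers of $k_l[0]$), and an ordered monomial in the root vectors of $U^+$. As expressions in the currents, these make sense in $\bar{\mathcal U}$ and in $\bar{\mathcal E}$.

**Proposition 5.5.** *The standard monomials are linearly independent over $\mathbb F$ in $\bar{\mathcal E}$.*

*Proof.* Form the root vectors from $\mathbf e_j[n]$ instead of $e_j[n]$. This only rescales them by central scalars. They then lie in $D$, because $D/\hbar D$ is commutative.

We claim that, modulo $\hbar$, $r_{lj}[n]$ is a $\mathbb K^\times$-multiple of $\mathbf e_{lj}[n]$ plus a polynomial in coefficients of $\mathbf e_{l'j'}$, with $[j',l']$ a proper subinterval of $[j,l]$. For $n=0$, only constant coefficients occur.

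Let $\partial$ be the derivation of $D/\hbar D$ induced by $y\mapsto[y,\mathbf e_m[n]]/(q-q^{-1})$. Then
$$r_{m+1,j}[n]\equiv\partial r_{mj}[0]-\tfrac12\mathbf e_m[n]\,r_{mj}[0].$$
The bidegree rule gives $\partial\mathbb K\subset\mathbb K\,\mathbf e_m[n]$. Corollary 4.2 gives $\partial E_{l'j'}[0]=0$ for $l'<m$. Finally, (4.3) gives
$$\partial E_{mj'}[0]=\tfrac12\mathbf e_m[n]E_{mj'}[0]-(1-q^{-2P_{j',m}})^{-1}\mathbf e_{m+1,j'}[n].$$
The claim follows by induction on $m$. The same argument applies to $f$.

By Corollary 5.3, the root vectors and the modes of the $k_l$ are therefore algebraically independent modulo $\hbar$. Given a nontrivial linear relation among standard monomials, scale its coefficients to lie in $\mathbb O$, not all in $\hbar\mathbb O$. Reduction modulo $\hbar$ gives a contradiction. ∎

## 6. Isomorphism Between $U_{q,p}(\widehat{\mathfrak{gl}}_N)$ and $E_{q,p}(\widehat{\mathfrak{gl}}_N)$

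### 6.1. The algebras modulo $p$

In both algebras we may compare modes in (3.1) and (3.2), and then reduce modulo $p$. The scalars in (3.1) are power series in $z_1\bar z_2$ and $\bar z_1z_2$, with constant term $1$. So the modes of the $k_l$ commute up to products of smaller total order. They commute exactly unless one is a coefficient of $z^n$ and the other of $\bar z^{n'}$, with $n,n'>0$.

Take logarithms in (3.2). For $m\ne0$, let $\eta_{l,m}$ be the mode of $\log(k_l[0]^{-1}k_l(z))$ belonging to the power $z^m$. Then $[\eta_{l,m},e_j(t)]$ is a central multiple of $t^{-m}e_j(t)$, nonzero exactly when $l\in\{j,j+1\}$. Solving a triangular system gives linear combinations $H_{j,m}\in\bar{\mathcal E}$ of the $\eta_{l,m}$ such that
$$[H_{j,m},e_i(t)]=\delta_{ij}\,t^{-m}e_i(t).\tag{6.1}$$
Similarly, $[H_{j,m},f_i(t)]$ is a central multiple of $t^{-m}f_i(t)$.

**Lemma 6.1.** *The Serre relations (3.5) hold in $\bar{\mathcal E}$.*

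*Proof.* We may take $N=3$. Let $\mathbb F_P\subset\mathbb F$ be generated by $q$ and the $q^{2P_l}$. Until the last paragraph, all series denote their constant terms.

*Existence of a cubic relation.* The degree zero part of (3.6) modulo $p$ gives
$$\hat R(z,P+h)L_1L_2=L_2L_1\hat R(z,P),\qquad L_1^{-1}L_2^{-1}\hat R(z,P+h)=\hat R(z,P)L_2^{-1}L_1^{-1}.$$
Put $z=q^{-2}$. Then $\hat R^{ii}_{ii}=0$, while $\hat R_{ik}^{ik}$ and $\hat R_{ik}^{ki}$ are nonzero for $i\ne k$. So the entries of the last row of $L$ commute up to factors in $\mathbb F_P^\times$. The same holds for the first column of $L^{-1}$.

It follows that $E_{31}$ and $E_2$ commute up to such a factor, and so do $E_2E_1-E_{31}$ and $E_1$. By (4.3), $E_{31}=\alpha E_2E_1+\beta E_1E_2$ with $\alpha,\beta\in\mathbb F_P^\times$. Thus for both orderings $\{i,j\}=\{1,2\}$ there is a relation
$$c_0e_i^2e_j+c_1e_ie_je_i+c_2e_je_i^2=0,\qquad c_r\in\mathbb F_P\text{ not all zero}.$$

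*Its coefficients.* Take the commutator with $f_j$. We have
$$[e_i,f_j]=0,\qquad[e_j,f_j]=\frac{\psi_j(q^{2h_j}-1)}{q-q^{-1}},\qquad\psi_je_i=qe_i\psi_j,\qquad h_je_i=e_i(h_j-1).$$
Hence
$$\Big(q^{2h_j+4}\sum_rc_rq^{-r}-\sum_rc_rq^r\Big)e_i^2\psi_j=0.$$
Now $e_i^2\psi_j\ne0$ by Corollary 5.3, and $q^{2h_j}\notin\mathbb F_P$. So both sums vanish, and $(c_0,c_1,c_2)$ is proportional to $(1,-[2],1)$.

*The other coefficients.* Let $S[r,s,n]$ be the coefficient of $t_1^rt_2^sw^n$ in $S_{ij}$. We have shown that $S[0,0,0]=0$. By (6.1), $\operatorname{ad}H_{j,m}$ sends $S[r,s,n]$ to $S[r,s,n+m]$, and $\operatorname{ad}H_{i,m}$ sends it to $S[r+m,s,n]+S[r,s+m,n]$. Since $S$ is symmetric in $r,s$, all its coefficients vanish. ∎

**Corollary 6.2.** *The standard monomials span $\bar{\mathcal U}$ and form a basis of $\bar{\mathcal E}$.*

*Proof.* Both rings are generated by the currents and the $k_l[0]^{-1}$. Relations (3.2) and (3.3) move every $f$ to the left and every $e$ to the right. Relation (3.1) orders the modes of the $k_l$. Relations (3.4) and (3.5) hold in both rings, so Theorem 5.4(1) orders the outer factors. Independence is Proposition 5.5. ∎

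### 6.2. The Serre relations

**Lemma 6.3.** *The Serre relations (3.5) hold in $\mathcal E$.*

*Proof.* Write $S=S_{ij}$, $u_r=q^{-1}t_r-w$ and $v_r=t_r-q^{-1}w$. Then
$$\Pi:=u_1u_2-[2]u_1v_2+v_1v_2=(q^{-3}-q^{-1})\,w\,(t_1-q^2t_2).$$
By (3.4) for adjacent indices, $u_1u_2S$ is the symmetrization of $\Pi\,e_{iij}(t_1,t_2,w)$. Likewise $v_1v_2S$ is the symmetrization of $\Pi\,e_{jii}(w,t_1,t_2)$. Both vanish by (3.4) for equal indices. Taking the combination $u_1u_2-q^2v_1v_2$, we find
$$(t_1^{-1}+t_2^{-1}-[2]w^{-1})\,S=0.\tag{6.2}$$

Suppose $S\ne0$. Write $S=p^rS'$, with the reduction $\bar S'$ of $S'$ modulo $p$ nonzero. As $\mathcal E$ has no $p$-torsion, $S'$ satisfies (6.2), and it has the same bidegree and the same commutation relations with the $k_l(z)$ as $S$. Put $H=H_{i,1}-[2]H_{j,1}$. The calculation leading to (6.1) gives
$$[H,\bar S']=(t_1^{-1}+t_2^{-1}-[2]w^{-1})\bar S'=0.$$

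We show that $\operatorname{ad}H$ is injective on elements of $h$-weight $2\alpha_i+\alpha_j$. Corollary 6.2 identifies $\bar{\mathcal E}$, as an $\mathbb F$-vector space, with the tensor product of $U^-$, the span of the $k$-monomials, and $U^+$. Accordingly $\operatorname{ad}H=M+M_0$, where $M$ acts on the outer factors and $M_0$ on the middle one. These two operators commute.

By (3.1), $M_0$ kills the coefficients of $z^n$ in $k_l(z)$ and lowers the order of those of $\bar z^n$. So $M_0$ is locally nilpotent. Under Theorem 5.4(2), $M$ is multiplication by a linear form in the $x_a^{-1}$. In the given weight, the factor $U^+$ contains a variable of colour $j$, so this form is nonzero and $M$ is injective.

If $(M+M_0)y=0$, then $M^ny=(-M_0)^ny=0$ for large $n$, and so $y=0$. Hence $\bar S'=0$, a contradiction. ∎

### 6.3. The isomorphism

**Theorem 6.4.** *The assignment*
$$e^+_{j+1,j}(z)\mapsto E_{j+1,j}(z),\qquad f^+_{j,j+1}(z)\mapsto F_{j,j+1}(z),\qquad k_l(z)\mapsto K_l(z),\qquad\hat d\mapsto\hat d$$
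*extends to an isomorphism $\Phi:U_{q,p}(\widehat{\mathfrak{gl}}_N)\to E_{q,p}(\widehat{\mathfrak{gl}}_N)$ of topological $H$-algebras over $\mathbb F[[p]]$. That is, $\Phi$ is a topological isomorphism preserving the bigrading and the moment maps $g\mapsto g(P+h,p)$ and $g\mapsto g(P,p^*)$.*

*Proof.* By the reduction at the end of Section 3, we may work over $\mathbb F_0$ without $\hat d$. The assignment is (4.1). By Proposition 4.3 and Lemma 6.3, it defines a homomorphism. This homomorphism preserves the gradings and fixes $\mathbb F[[p]]$, hence also the moment maps. By Corollary 6.2, it is bijective modulo $p$.

1) *Surjectivity* follows because both algebras are $p$-adically complete and separated.

2) *Injectivity.* If $\Phi(a)=0$, then $a=pa'$ for some $a'$. Since $\mathcal E$ has no $p$-torsion, $\Phi(a')=0$. Repeating this gives $a\in\bigcap_rp^r\mathcal U=0$. ∎

*Remark.* In [K], the coproduct, counit and antipode of $\mathcal U$ are defined by transport from $\mathcal E$. Hence $\Phi$ is also an isomorphism of $H$-Hopf algebroids.

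## References

- [BK] J. Brundan and A. Kleshchev, Parabolic presentations of the Yangian $Y(\mathfrak{gl}_n)$, *Comm. Math. Phys.* 254 (2005), 191–220.
- [DF] J. Ding and I. Frenkel, Isomorphism of two realizations of quantum affine algebra $U_q(\widehat{\mathfrak{gl}(n)})$, *Comm. Math. Phys.* 156 (1993), 277–300.
- [DZ] P. Di Francesco and P. Zinn-Justin, Quantum Knizhnik–Zamolodchikov equation, generalized Razumov–Stroganov sum rules and extended Joseph polynomials, *J. Phys. A* 38 (2005), L815–L822.
- [E] B. Enriquez, On correlation functions of Drinfeld currents and shuffle algebras, *Transform. Groups* 5 (2000), 111–120.
- [EF] B. Enriquez and G. Felder, Elliptic quantum groups $E_{\tau,\eta}(\mathfrak{sl}_2)$ and quasi-Hopf algebras, *Comm. Math. Phys.* 195 (1998), 651–689.
- [EK] P. Etingof and D. Kazhdan, Quantization of Lie bialgebras, III, *Selecta Math.* 4 (1998), 233–269.
- [F] G. Felder, Elliptic quantum groups, *Proc. XIth International Congress of Mathematical Physics (Paris, 1994)*, 211–218.
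- [JKOS] M. Jimbo, H. Konno, S. Odake and J. Shiraishi, Elliptic algebra $U_{q,p}(\widehat{\mathfrak{sl}}_2)$: Drinfeld currents and vertex operators, *Comm. Math. Phys.* 199 (1999), 605–647.
- [JMO] M. Jimbo, T. Miwa and M. Okado, Solvable lattice models whose states are dominant integral weights of $A^{(1)}_{n-1}$, *Lett. Math. Phys.* 14 (1987), 123–131.
- [K] H. Konno, Elliptic quantum groups $U_{q,p}(\widehat{\mathfrak{gl}}_N)$ and $E_{q,p}(\widehat{\mathfrak{gl}}_N)$, *Adv. Stud. Pure Math.* 76 (2018), 347–417; arXiv:1603.04129.
- [Ka] M. Kapranov, Noncommutative geometry based on commutator expansions, *J. Reine Angew. Math.* 505 (1998), 73–118.
- [KK] T. Kojima and H. Konno, The elliptic algebra $U_{q,p}(\widehat{\mathfrak{sl}}_N)$ and the Drinfeld realization of the elliptic quantum group $\mathcal B_{q,\lambda}(\widehat{\mathfrak{sl}}_N)$, *Comm. Math. Phys.* 239 (2003), 405–447.
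- [T] A. Tsymbaliuk, PBWD bases and shuffle algebra realizations for $U_v(L\mathfrak{sl}_n)$, $U_{v_1,v_2}(L\mathfrak{sl}_n)$, $U_v(L\mathfrak{sl}(m|n))$ and their integral forms, *Selecta Math.* 27 (2021); arXiv:1808.09536.
- [XLZ] P. Xu, H. Lin and H. Zhang, Isomorphism between the R-matrix and Drinfeld presentations of quantum affine superalgebra for type $A$, arXiv:2609.35067.
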